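\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Extending finite group actions on surfaces\\ over homology 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $OZ_g$ be the maximum order of a finite group action on the closed orientable surface $\Sigma_g$ which extends over some integral homology 3-sphere. We determine $OZ_g$ for every $g>1$. It equals the known maximum for $S^3$ except when $g=1201$, where it is $7200$ instead of $4808$. For Heegaard surfaces there is no exception.

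In particular $OZ_g\le 12(g-1)$, with equality if and only if $g=2$, 3, 4, 5, 6, 9, 11, 17, 25, 97, 121, 241, 601. We also list all orders above $4(g-1)$. If the homology of the 3-manifold is prescribed at only finitely many primes, then $12(g-1)$ is reached for infinitely many $g$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Sigma_g$ is the closed connected orientable surface of genus $g>1$, and a \emph{homology sphere} is a closed 3-manifold with the integral homology of $S^3$. Groups acting on manifolds are finite. Their actions are smooth and faithful, and preserve the orientations of both the surface and the 3-manifold.

By Hurwitz's theorem a group acting on $\Sigma_g$ has order at most $84(g-1)$. The bound drops to $12(g-1)$ if the action extends to a handlebody \cite{Zi1}, \cite{MMZ}. An action on $\Sigma_g$ is \emph{extendable} over a 3-manifold $M$ if, for some embedding, it is the restriction of an action on $(M,\Sigma_g)$. Let $OE_g$ be the maximum order of an action extendable over $S^3$, and $OE^o_g$ the maximum when $\Sigma_g$ is required to be a Heegaard surface. C.~Wang, S.~Wang, Zhang and Zimmermann \cite{WWZZ1} proved that $OE^o_g=12(g-1)$ exactly when
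\begin{equation}\label{list}
g=2,\ 3,\ 4,\ 5,\ 6,\ 9,\ 11,\ 17,\ 25,\ 97,\ 121,\ 241,\ 601 .
\end{equation}
In \cite{WWZZ2} they found all orders above $4(g-1)$ which occur in $S^3$, and hence $OE_g$ and $OE^o_g$ for all $g$. Both papers depend on the linearity of actions on $S^3$ and on Dunbar's list of spherical orbifolds. Actions of order $12(g-1)$ on the 3-torus are classified in \cite{WZ}. Extension over homology spheres is studied by Ni, Wang and Wang \cite{NWW}, who compare the extendability of a group with that of its elements.

Here we solve the maximum order problem for all homology spheres at once. Define $OZ_g$ and $OZ^o_g$ like $OE_g$ and $OE^o_g$, but allow $M$ to be any homology sphere. Clearly $OZ_g\ge OE_g$ and $OZ^o_g\ge OE^o_g$. The actions now need not be modelled on linear ones, and the surface may be incompressible, so even the bound $12(g-1)$ needs a new proof.

The results are arranged as follows. Section 2 collects the group theory. In Section 3 we list all orders above $4(g-1)$, for arbitrary surfaces and for Heegaard surfaces (Theorem \ref{main}). It follows that
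\[
OZ_g=OE_g\quad(g\neq1201),\qquad OZ_{1201}=7200>4808=OE_{1201},\qquad OZ^o_g=OE^o_g\quad(g>1)
\]
(Corollary \ref{max}). Thus the theorem of \cite{WWZZ1} holds for every embedding in every homology sphere. The upper bounds use no list of orbifolds. The existence of the actions on $S^3$ is quoted from \cite{WWZZ2}.

Section 4 proves that the exceptional surface of genus $1201$ exists (Theorem \ref{1201}). We place a stabilization of it in $S^3$ and then remove the extra handles, at the price of changing the ambient manifold. The main inputs are a theorem of Looijenga on equivariant mapping classes and the congruence subgroup property.

Section 5 contains two explicit examples. The second shows that the hypothesis on integral homology cannot be replaced by a hypothesis on the mod $\ell$ homology for any finite set of primes $\ell$.

\medskip
\noindent\textbf{Question 1.} \emph{The proof of Theorem \ref{1201} is not constructive. Is there a simple explicit homology sphere containing a surface of genus $1201$ with $7200$ symmetries?}
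\medskip

The reason behind the exception is algebraic. The rotation group of the 120-cell is not generated by a rotation of order 2 and a rotation of order 3, but its modules behave as if it were. This is an analogue of the generation gap for finite groups \cite{Gr}. In $S^3$ the fundamental group detects the difference, while in a homology sphere it need not.

\section{Finite groups acting on homology spheres}

Let $G$ act on a homology sphere $M$. By Smith theory the fixed point set of a nontrivial element is empty or a circle. In the second case we call the element a \emph{rotation} and the circle its \emph{axis}. Arguments with axes like those below are familiar from \cite{MeZ}, \cite{Zi2}.

We write $D_n$ for the dihedral group of order $2n$, $Q_8$ for the quaternion group, and $O^*$, $I^*$ for the binary octahedral and icosahedral groups. The symbol $\circ$ denotes a central product over $\Z_2$. An element of $SO(4)=SU(2)\circ SU(2)$ is written $(l,r)$. If it is a rotation, then $l$ and $r$ are conjugate, and their images in $SO(3)$ have the same order as $(l,r)$.

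\begin{lemma}\label{axes}
(1) In the stabilizer of an axis $K$, the elements preserving the orientation of $K$ form an abelian group. Every other element is an involution which inverts this group. In particular, a nonabelian group generated by elements of order $>2$ preserves no axis, and its centralizer acts freely.

(2) Every $p$-subgroup has a \emph{linear model}: an embedding in $SO(4)$ which preserves the dimensions of the fixed point sets of all subgroups. For odd $p$ it is abelian of rank at most $2$. For any $p$, its squares and its rotations of order $>2$ lie in one maximal torus, and these rotations have at most two axes. A $2$-subgroup has at most one involution which is not a rotation, and a Klein four-group of rotations has exactly two fixed points.

(3) If $h$ normalizes an abelian subgroup $Y$ of odd order, then $h^2$ centralizes $Y$. If $h$ is a rotation of order $>2$, then $h$ centralizes $Y$.
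\end{lemma}

\begin{proof}
(1) The stabilizer acts faithfully on the boundary of a tubular neighborhood of $K$, preserving meridian and longitude up to a common sign. So it embeds in $T^2\rtimes\{\pm1\}$.

(2) The model exists by the theorem of Dotzel and Hamrick \cite{DH}. The rest is read off from $SO(4)$, since a $p$-subgroup of $SU(2)$ is cyclic or generalized quaternion.

(3) As Sylow subgroups for odd $p$ are abelian, it suffices to treat $Y=\Z_p$ or $\Z_p^2$. The Euler class in $H^4(Y;\Z)$ of the Borel construction is a quadratic form on $Y$ which is invariant under $h$. It vanishes on $y\ne1$ exactly when $y$ is a rotation. If $Y=\Z_p$ acts freely, invariance shows that $h$ acts by $\pm1$. If $h$ preserves the axis of a rotation in $Y$, the same follows from (1). Otherwise $Y=\Z_p^2$, the form is hyperbolic, and $h$ interchanges its two isotropic lines. Such an isometry is an involution. Finally, if $h$ is a rotation of order $>2$, then $Y$ preserves the axis of $h^2$, and (1) applies.
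\end{proof}

\begin{lemma}\label{solv}
Suppose $G$ is solvable, and let $G_1$ be the subgroup generated by the elements of odd order. Then $G_1=U\rtimes Y$, where $Y$ is abelian of odd order, $U=[U,Y]$ is normal in $G$, and
\[
U=1,\quad \Z_2^2,\quad Q_8\quad\text{or}\quad Q_8\circ Q_8 .
\]
In the last case both factors are normal in $G$. Moreover $G/U\cong Y\rtimes P$, where $P=G/G_1$ is a $2$-group whose squares act trivially on $Y$.
\end{lemma}

\begin{proof}
We may assume that $G_1$ is nonabelian, so that it preserves no axis. Write the Fitting subgroup as $A\times Q$, with $A$ of odd order and $Q$ a 2-group. It contains its centralizer. By Lemma \ref{axes}, $A$ is abelian and centralized by $G_1$.

The Frattini subgroup $\Phi$ of $Q$ is generated by squares, so it lies in a torus. It has at most one involution, or three of which exactly one is not a rotation. Hence elements of odd order centralize its involutions, and therefore centralize $\Phi$. So $\Phi$ contains no rotation, and in the model of $Q$ its only possible involution is $-1$.

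Put $U=[Q,G_1]$. By coprime action $U=[U,G_1]$. As $U\subset G_1$, squares and commutators of $U$ are central in $U$, and so $[u,v]^2=[u^2,v]=1$. Thus $u\mapsto\pm u^2$ is a $G_1$-invariant homomorphism from $U$ to $SO(4)/\{\pm1\}$, and it must be trivial. Hence $U$ is conjugate into $Q_8\circ Q_8$. It has no characteristic subgroup of index 2, which leaves $1$, $\Z_2^2$, $\Z_2^3$, $Q_8$ and $Q_8\circ Q_8$. The group $\Z_2^3$ contains $-1$, which is central in $G$.

In each case the image of $G_1$ in $\mathrm{Aut}(U)$ lies in $A_4\times A_4$, so it has a normal Sylow 2-subgroup. Let $G_2\subset G_1$ be the preimage of this subgroup. An element of odd order in $G_2$ centralizes $U$ and $Q/U$, hence $A\times Q$, and so lies in $A$. Therefore $G_2$ is nilpotent, and $G_1=(G_1\cap Q)\rtimes Y$ with $Y$ of odd order. The subgroup $[U,Y]Y$ is normal in $G_1$ of 2-power index, so it equals $G_1$. Thus $G_1\cap Q=U=[U,Y]$. This excludes $\Z_2^3$, in which $Y$ has a fixed element.

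By Lemma \ref{axes}(3) the Fitting subgroup of $Y$ is central in $Y$, so $Y$ is abelian. The assertion about $P$ follows from the same lemma and $G=U\,N_G(Y)$. Finally, the two quaternion subgroups of $Q_8\circ Q_8$ are normalized by $G_1$. They are also normalized by a Sylow 2-subgroup of $G$, since in its model they lie in the two factors $SU(2)$.
\end{proof}

The nonsolvable case is known.

\begin{theorem}[{\cite[Theorem 2]{MeZ}, see also \cite{Zi2}}]\label{nonsolv}
A nonsolvable group acting on a homology sphere is $A_5$, $A_5\times\Z_2$, or $I^*\circ C$, where $C$ is either $I^*$ or a solvable group with a unique involution.
\end{theorem}

Now let $\Sigma\subset M$ be an invariant surface. It separates $M$, and $G$ preserves each side. A point of $\Sigma$ lies on at most one axis. This axis is transverse to $\Sigma$, and its pointwise stabilizer is the stabilizer of the point.

\begin{lemma}\label{parity}
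Suppose that the image of an axis $K$ contains an odd number of cone points of $\Sigma/G$. Then there are involutions $s,s'$ which reverse $K$ and fix points of $K$ on opposite sides of $\Sigma$. If the axis of $s$ misses $\Sigma$, then $s$ and $s'$ are not conjugate.
\end{lemma}

\begin{proof}
The quotient of $K$ by its stabilizer is a circle or an arc, and it changes sides at each of these cone points. So it is an arc with ends on opposite sides.
\end{proof}

\section{Maximum orders of actions extendable over homology spheres}

The \emph{type} of an action is the list of orders of the cone points of $\Sigma_g/G$.

\begin{theorem}\label{main}
The orders $|G|>4(g-1)$ of actions on $\Sigma_g$ which extend over a homology sphere are exactly those in the following table.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
type & $|G|$ & $g$\\ \hline
$(2,2,2,3)$ & $12(g-1)$ & $2,3,4,5,6,9,11,17,25,97,121,241,601$\\
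$(2,2,2,4)$ & $8(g-1)$ & $3,7,9,49,73$\\
$(2,2,2,5)$ & $20(g-1)/3$ & $4,16,19,361$\\
$(2,2,2,n)$, $n\ge6$ & $4n(g-1)/(n-2)$ & $n-1,\ (n-1)^2$\\
$(2,2,3,3)$ & $6(g-1)$ & $2,3,4,5,9,11,17,21,25,97,121,241,481,\mathbf{1201}$\\
$(2,2,3,4)$ & $24(g-1)/5$ & $6,11,41,121$\\
$(2,2,3,5)$ & $30(g-1)/7$ & $8,\mathbf{15},29,841,1681$\\ \hline
\end{tabular}
\end{center}
An entry is realized by a Heegaard surface of a homology sphere if and only if it is not one of $21$, $481$, $1201$ in the row $6(g-1)$.
\end{theorem}

By \cite[Theorem 1.4]{WWZZ2}, the entries realized in $S^3$ are those not in bold face, and apart from $21$ and $481$ they are realized by Heegaard surfaces. Since $4(g+1)$ occurs for every $g$, and $60<4(15+1)$, we obtain the following.

\begin{corollary}\label{max}
We have $OZ^o_g=OE^o_g$ for all $g$, and $OZ_g=OE_g$ for all $g\ne1201$. Explicitly, $OZ_g$ is $12(g-1)$ for the genera \eqref{list}; $8(g-1)$ for $g=7,49,73$; $20(g-1)/3$ for $g=16,19,361$; $6(g-1)$ for $g=21,481,1201$; $192$ for $g=41$; $7200$ for $g=1681$; $4(\sqrt g+1)^2$ for all other squares $g$; and $4(g+1)$ otherwise.
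\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
The two bold entries are realized in Theorem \ref{1201} and Example 5.1. We show first that there are no further entries, and then treat Heegaard surfaces.

Let $G$ act on $(M,\Sigma)$, with $\Sigma=\Sigma_g$ and $|G|>4(g-1)$. By the Riemann--Hurwitz formula $\Sigma/G$ is a sphere, which has either three cone points (\emph{triangular} type) or one of the types in the table. So $G$ is generated by rotations $x_1,x_2,\dots$ of the corresponding orders, listed increasingly, whose product in some order is $1$. Each $x_i$ generates the pointwise stabilizer of its axis. Each element fixing a point of $\Sigma$ is conjugate to a power of some $x_i$.

We will show that triangular types do not occur, and that $(2,2,2,n)$ with $n\ge6$ forces $|G|=4n$ or $4n^2$. For the other types we obtain the following orders, which translate into the table of the theorem.
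\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Case &$(2,2,2,3)$&$(2,2,2,4)$&$(2,2,2,5)$&$(2,2,3,3)$&$(2,2,3,4)$&$(2,2,3,5)$\\ \hline
1&12, 36&16, 64&20, 100&6, 18&24&30\\
2&24, 48&48&&12, 24, 48&24, 48&\\
3&96, 288&384&&48, 144&192, 576&\\
4&192, 1152&576&&96, 576&192&\\
5&1440, 2880&&2400&720, 1440, 2880&&3600\\
6&60, 120, 7200&&120&60, 120, 7200&&60, 120, 7200\\ \hline
\end{tabular}
\end{center}

One observation is used repeatedly. Let $Y\rtimes P$ be a quotient of $G$ of the form in Lemma \ref{solv}. Killing the generators of odd order leaves a quotient of
\begin{equation}\label{P}
\Z_2^2\ \text{ for }(2,2,2,3),(2,2,2,5);\qquad \Z_2\ \text{ for }(2,2,3,3),(2,2,3,5);\qquad D_4\ \text{ for }(2,2,3,4).
\end{equation}
So for these types $P$ is a quotient of the group \eqref{P}, and $Y$ is generated by the conjugates of the generators of odd order. Each nontrivial Sylow subgroup $Y_p$ is then $\Z_p$ or $\Z_p^2$. If only one generator has order $p$, then $Y_p$ is a cyclic $P$-module and $G$ has no quotient $\Z_p$. Thus $Y_p$ is a sum of distinct nontrivial sign characters, and
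\begin{equation}\label{Y}
Y_p=\Z_p\quad\text{unless $P$ acts on $Y_p$ through a group of order }4 .
\end{equation}
In Cases 1--4 the group $G$ is solvable, and $U,Y,P,G_1$ are as in Lemma \ref{solv}.

\medskip
\noindent\textbf{Case 1:} $U=1$. Every rotation of order $>2$ lies in the nilpotent group $C_G(Y)$.

For a triangular type, $x_2$ and $x_3$ have order $>2$, so $G$ is nilpotent. Either one of them has a nontrivial power of odd order, which is a central rotation, or $G$ is a 2-group. In both cases they commute, by Lemma \ref{axes}. Then $G$ preserves every axis with its orientation, and Lemma \ref{parity} makes the number of cone points even, a contradiction.

Consider the type $(2,2,2,n)$. A power of $x_4$ has odd prime order or order 4, and all conjugates of this power lie in one $p$-group. So the conjugates of $x_4$ have one or two axes. By Lemma \ref{axes}(1) they generate a group $R=\Z_n$ or $\Z_n^2$ which preserves the orientations of these axes. An involution of $R$ which is a rotation has one of these axes. Indeed, a Klein four-group of rotations has a fixed point, and so reverses each of its axes. Hence $x_1,x_2,x_3\notin R$, and $G/R=\Z_2^2$. Thus $|G|=4n$ or $4n^2$.

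For $(2,2,3,3)$ and $(2,2,3,5)$ we have $|P|=2$, so $|G|$ is $6$ or $18$, respectively $30$. For $(2,2,3,4)$ we have $P=D_4$. As $x_4$ centralizes $Y$, \eqref{Y} gives $|G|=24$.

\medskip
\noindent\textbf{Preparation for Cases 2--4.} If $U=\Z_2^2$, its involutions are conjugate, so they are rotations and $U$ has two fixed points. Their common stabilizer has index at most 2 and lies in $SO(3)$. Hence $G_1=A_4$, and $|G|$ is $12$, $24$ or $48$. In the other two cases $G$ has a normal subgroup $Q_8$, whose involution we call $z$. Conjugation on $A_4$ or $Q_8$ gives a homomorphism $\rho:G\to S_4$ with image $A_4$ or $S_4$. Its kernel acts freely, so $\rho$ preserves the orders of rotations, and these are at most 4. We note two facts.

(a) If $U\supset Q_8$ and $\rho(s)$ is a transposition, then $s$ inverts an element of order 4 in $Q_8$. So $s$ is conjugate to $sz$.

(b) For the type $(2,2,2,4)$, the images $\rho(x_1),\rho(x_2),\rho(x_3)$ are transpositions. Otherwise two of them would die in $S_3$, and the image of $G$ in $S_3$ would have order 2.

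By the sign character, the only possible triangular type is $(3,4,4)$, and then $P$ is cyclic. Apply Lemma \ref{parity} to the axis of $x_1$. The involutions $s,s'$ invert $x_1$, so they map to transpositions. They are therefore not squares, and their axes miss $\Sigma$. Each generates $P$, so $ss'\in G_1$. The 2-part of $ss'$ lies in $C_U(x_1)$, which is trivial or $\la z\ra$. By (a), $s'$ is conjugate to $s$, a contradiction.

\medskip
\noindent\textbf{Case 2:} $U=\Z_2^2$. The order 12 requires the type $(2,2,3,3)$, as $A_4$ has a quotient $\Z_3$. It remains to exclude $G=S_4$ with type $(2,2,2,4)$. The axis of $x_4$ carries one cone point and has stabilizer $\la x_4\ra U$. So Lemma \ref{parity} puts the two fixed points of $U$ on opposite sides of $\Sigma$. But both lie on the axis of $Y$, which misses $\Sigma$.

\medskip
\noindent\textbf{Case 3:} $U=Q_8$. As $z$ is central in $Q_8$, the group $U$ acts freely, and the $x_i$ keep their orders in $G/U$. For $(2,2,2,3)$, $(2,2,3,3)$ and $(2,2,3,4)$ it follows that $P$ is the whole group \eqref{P}. Since $|Y|$ is 3 or 9, we get the stated orders.

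Consider $(2,2,2,4)$. The subgroup $Y_0=C_Y(U)$ has index 3 in $Y$ and is normal in $G$. The rotation $x_4$ centralizes $Y_0$ and inverts $Y/Y_0$. So $Y_0$ is a direct summand of the $P$-module $Y$, and $G$ has a quotient which contains $Y_0$ and kills $x_4$. Such a quotient has order at most 4. Hence $|Y|=3$.

Take a linear model of a Sylow 2-subgroup $S$, with $U$ in the left factor $SU(2)$. Projection to the right factor gives $\sigma:G\to P=S/U\to SO(3)$, which preserves the orders of the $x_i$. Its image is a cyclic or dihedral 2-group generated by three involutions with product of order 4. So it is $D_4$, and $\sigma(x_i)=\sigma(x_4)^2$ for some $i\le3$. By (b), the sign of $\rho$ does not factor through $\sigma$, so $\sigma$ is not injective on $P$. Its kernel in $P$ has order at most 2, because a 2-subgroup of $SU(2)$ normalizing $Q_8$ has order at most 16. Thus $|G|=8\cdot3\cdot16=384$.

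\medskip
\noindent\textbf{Case 4:} $U=Q_8\circ Q_8$. Now there are two homomorphisms $\rho_1,\rho_2$. Their common kernel acts freely on the two fixed points of a Klein four-group of rotations in $U$, so it is $\la z\ra$. Hence $G/\la z\ra\subset S_4\times S_4$ and $G/U\subset S_3\times S_3$. Either $Y$ is a diagonal $\Z_3$ and $|P|\le2$, or $|Y|=9$.

For $(2,2,2,3)$ and $(2,2,3,4)$ we have $P\neq1$, and \eqref{Y} leaves the orders 192 and 1152. For $(2,2,3,3)$ the abelianization of $G$ has order at most 6, which leaves 96, 192 and 576. For $(2,2,2,4)$, fact (b) gives $|P|=2$ and the orders 192 and 576. Three of these must be excluded.

\emph{Type $(2,2,2,4)$, order $192$.} Here $G/U=S_3$, and we may assume that $x_1,x_2$ have different images in it. After conjugation, $\rho_j(x_1)=(12)$ and $\rho_j(x_2)=(23)$ for $j=1,2$. Then $\rho_j(x_3)=(i\,4)$, where $i$ is determined by the image of $x_3$ in $G/U$. So $\rho_1=\rho_2$, which is impossible.

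\emph{Type $(2,2,3,3)$, order $192$.} No $x_i$ lies in $U$. So $U$ acts freely on $\Sigma=\Sigma_{33}$, with quotient $\Sigma_2$. The rotations in $U$ are the elements $(u,v)$ with $u,v$ of order 4. If $u'\ne\pm u$ and $v'\neq\pm v$, then $(u,v)$ and $(u',v')$ generate a Klein four-group of rotations, and their axes meet. So the union of these axes is connected, and $U$ acts freely on one side $X$ of $\Sigma$. The surjection $\pi_1(\Sigma/U)\to U\to\Z_2^4$ then factors through the image of $H_1(\Sigma/U;\Z_2)$ in $H_1(X/U;\Z_2)$. By duality this image has rank 2, a contradiction.

\emph{Type $(2,2,3,4)$, order $1152$.} Here $G/\la z\ra=S_4\times S_4$. The signs of $x_4$ are $(-,-)$, so those of $x_1,x_2$ are $(+,-)$ and $(-,+)$. Apply Lemma \ref{parity} to the axis of $x_3$. Both $s$ and $s'$ map to pairs of transpositions, so their axes miss $\Sigma$. By (a) they are conjugate, a contradiction.

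\medskip
In the remaining cases Theorem \ref{nonsolv} applies. The group $G$ maps onto $A_5$ with a kernel which acts freely, so all cone points have order 2, 3 or 5. A triangular type is then $(2,5,5)$, $(3,3,5)$, $(3,5,5)$ or $(5,5,5)$, and for these $G$ has no subgroup of index 2. A subgroup $I^*$ acts freely, since the normalizer of each of its subgroups of prime order contains a nonabelian group generated by elements of order 4.

\medskip
\noindent\textbf{Case 5:} $G=I^*\circ C$ with $C$ solvable. The group $C$ acts freely, so in Lemma \ref{solv} for $C$ the group $Y$ is cyclic and $U$ is $1$ or $Q_8$. The $x_i$ keep their orders in $G/I^*=C/\Z_2$.

Suppose $U=Q_8$. Then rotations have order at most 4, so the type is $(2,2,2,3)$ or $(2,2,3,3)$, and $Y=\Z_3$. A Sylow 2-subgroup of $C$ is generalized quaternion and normalizes $Q_8$. So $C$ is the binary tetrahedral group or $O^*$, and $|G|=1440$ or $2880$.

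Suppose $U=1$. For a triangular type we would have $G=I^*\times Y$, in which no involution is a rotation, contrary to Lemma \ref{parity}. For $(2,2,2,3)$, $(2,2,2,5)$, $(2,2,3,3)$ and $(2,2,3,5)$, \eqref{P} gives $|G/I^*|=12,20,6,30$ respectively.

\medskip
\noindent\textbf{Case 6:} $G=A_5$, $A_5\times\Z_2$ or $I^*\circ I^*$. We must exclude the triangular types and $(2,2,2,5)$ for $A_5$ and $I^*\circ I^*$. In these two groups all rotations of order 2 are conjugate, and so are all rotations of order 3. By Lemma \ref{parity}, a triangular type must then have a cone point of order 2.

So we are left with $(2,5,5)$ and $(2,2,2,5)$. The axis of $x_1$ carries an odd number of cone points. Hence there are points on both sides of $\Sigma$ which are fixed by Klein four-groups. Each such group lies in a subgroup $A_4$. (In $I^*\circ I^*$ it is the graph of an isomorphism between quaternion subgroups of the two factors.) So both points lie on axes of rotations of order 3. These axes miss $\Sigma$ and are permuted transitively by $G$, so they all lie on one side. This contradiction completes the table.

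\medskip
\noindent\textbf{Heegaard surfaces.} Suppose that $\Sigma$ is a Heegaard surface of genus 21, 481 or 1201 and $|G|=6(g-1)$. We have shown that the type is $(2,2,3,3)$ and that $G$ is $A_5\times\Z_2$, $I^*\circ O^*$ or $I^*\circ I^*$. Let $\iota$ be the mutation involution of $\Sigma/G$ (cf.\ \cite{Ru}) which interchanges the cone points of equal order. Every essential simple closed curve in the four-punctured sphere is isotopic to an $\iota$-invariant one. Each side of $\Sigma/G$ is a handlebody orbifold, consisting of two cones over spherical orbifolds glued along a disk orbifold \cite{MMZ}. So $\iota$ extends over the disk, then over the cones, and hence over $M/G$.

Lift the homomorphism from the group of the four-punctured sphere to $A_5$, respectively to $G$, to one or two representations in $SU(2)$. We can choose the lifts so that $x_3,x_4$ have trace $-1$, while $x_1,x_2$ necessarily have trace $0$. Such a representation is determined up to conjugacy by the traces of simple closed curves, and $\iota$ preserves these traces. It also preserves the unique surjection $\pi_1(\Sigma/G)\to\Z_2$. So $\iota$ preserves the kernel of $\pi_1(\Sigma/G)\to G$.

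Since $\pi_1(\Sigma/G)\to\pi_1(M/G)$ is onto, $\iota$ lifts to $M$. We obtain an action of order $12(g-1)$ on $(M,\Sigma)$, contrary to the first row of the table.
\end{proof}

\section{The exceptional surface of genus 1201}

In this section $G=I^*\circ I^*\subset SO(4)$, of order $7200$, and $z=-1$.

\begin{theorem}\label{1201}
The group $G$ acts on a pair $(M,\Sigma_{1201})$ with $M$ a homology sphere.
\end{theorem}

We will quote three results.

\begin{itemize}
\item[(A)] Let a finite group act on a closed surface $S$, and suppose that the quotient map is a trivial covering over a subsurface of genus two with connected boundary. Then the equivariant diffeomorphisms induce a subgroup of finite index in the centralizer of the group in $Sp(H_1(S;\Z))$ \cite[Theorem 1.1]{Lo}.
\item[(B)] Let an absolutely almost simple, simply connected group have rank at least 2 over a number field, and suppose that at some real place its group of points is not simply connected. Then all its arithmetic subgroups are congruence subgroups \cite{Ra}, \cite[Theorems 2 and 3]{PR}.
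\item[(C)] If a simply connected semisimple $\Q$-group has no compact real factor, then its rational points are dense in its finite adelic points \cite[Theorem 7.12]{PlR}.
\end{itemize}

The algebra below follows the usual pattern of cancellation for quadratic modules \cite{Ba}, \cite{Wa}, \cite{HK}. Strong approximation takes the place of a stable range hypothesis, which is not available here.

\subsection*{A stabilized surface in $S^3$}

Choose $u,v\in I^*$ of orders 4 and 3 whose images generate $A_5$. Put
\[
x=(u,u),\qquad y=(v,v),\qquad d=(uv,1).
\]
Then $x,y$ are rotations of orders $2,3$, and they generate a diagonal $A_5$. Every involution other than $z$ is conjugate to $x$. The element $d$ commutes with $xy$. The diagonal of $A_5\times A_5$ is maximal and self-normalizing, and $G$ is perfect. So $x,\ y,\ dy^{-1}d^{-1},\ dxd^{-1}$ generate $G$, and their product is $1$.

The pair $(xy,d)$ defines a homomorphism $\pi_1(T^2)\to G$ which lifts to $I^*\times I^*$. As $H_2(I^*\times I^*)=0$, it extends over a compact connected oriented 3-manifold $X$ with $\partial X=T^2$. Let $D$ be the disk with cone points of orders 2 and 3, with monodromies $x$ and $y$. Glue $D\times[0,1]$ to $X$, identifying $\partial D\times[0,1]$ with an annulus of monodromy $xy$. The boundary of the resulting orbifold is a sphere of type $(2,2,3,3)$. Its monodromy group is generated by $\la x,y\ra$ and its conjugate by $d^{\pm1}$, so it is $G$. Its $G$-cover $\Sigma$ is therefore connected, of genus $1+7200/6=1201$.

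The orbifold is built from $D\times[0,1]$ by attaching $k$ 1-handles and $k$ 2-handles, and we may take $k\ge2$. Let $V$ be the $G$-cover of the union of $D\times[0,1]$ and the 1-handles, and put $S=\partial V$. Then $S/G$ is $\Sigma/G$ with $k$ tubes attached, and the meridians of the tubes have trivial monodromy. By sliding one foot of each tube around a suitable loop, we can give the tubes disjoint longitudes with trivial monodromy too.

Thus $S$ contains $k$ free orbits of disjoint one-holed tori, and replacing these by disks gives $\Sigma$. Let $a_i,b_i$ be curves with $a_i\cdot b_i=1$ on one torus of the $i$-th orbit.

The handlebody $V$ consists of two orbits of balls, with stabilizers $\la x\ra$ and $\la y\ra$, and $k+1$ free orbits of 1-handles. Place the balls on the axes of $x$ and $y$, and the handles along generic arcs. This embeds $V$ equivariantly in $S^3$. Let $W$ be its exterior. Then
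\[
H=H_1(S;\Z)=N\oplus N',\qquad N=\ker(H\to H_1(V)),\quad N'=\ker(H\to H_1(W)).
\]
Both summands are isotropic, and $N'\cong H_1(V)$. With $\Lambda=\Z G$, the spine of $V$ gives an exact sequence
\begin{equation}\label{seq}
0\to N'\to\Lambda^{k+1}\to J\to0,\qquad J=\ker\big(\Z[G/\la x\ra]\oplus\Z[G/\la y\ra]\to\Z\big).
\end{equation}
Our aim is to move the $a_i$ into $N'$ and the $b_i$ into $N$ by an equivariant diffeomorphism of $S$.

\subsection*{The group ring}

A subscript $p$ denotes $p$-adic completion, and a bar denotes the involution $h\mapsto h^{-1}$ of $\Lambda$. Put
\[
\Gamma=\{\gamma\in\Lambda:\ \bar\gamma=\gamma\ \text{and the coefficient of $z$ is even}\}.
\]
This group is spanned by $1$, the elements $h+h^{-1}$, and the conjugates of $x$. It is stable under $\gamma\mapsto r\gamma\bar r$ for $r\in\Lambda$.

\begin{lemma}\label{forms}
Every irreducible representation of $G$ over an algebraically closed field preserves a nondegenerate symmetric bilinear form. So each simple factor of $\Lambda_p/\mathrm{rad}\,\Lambda_p$ is a matrix algebra with involution $A\mapsto B^{-1}A^TB$, where $B$ is symmetric. The group $\Gamma_p$ maps onto the self-adjoint elements of $\Lambda_p/\mathrm{rad}\,\Lambda_p$.
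\end{lemma}

\begin{proof}
The irreducible representations of $I^*=SL_2(5)$ are tensor products of symmetric powers of two-dimensional ones. In characteristic $\neq2$ they are orthogonal or symplectic according to the sign by which $-1$ acts. Those of $G$ are the products $T_1\otimes T_2$ with equal signs, so they are orthogonal. The last assertion is clear for odd $p$.

In characteristic 2, an irreducible representation of $G$ is a tensor product, possibly empty, of two-dimensional ones, on each of which $x$ acts as a transvection. The product $B$ of the determinant forms is symmetric, and $Bx$ is symmetric but not alternating. The image of $\Gamma_2$ is stable under $\gamma\mapsto r\gamma\bar r$, so it is the product of its projections to the simple factors. After multiplication by $B$, such a projection contains all alternating matrices and a nonalternating one, and it is stable under $A\mapsto RAR^T$ for all matrices $R$. Since the field is perfect, it contains all symmetric matrices.
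\end{proof}

\begin{lemma}\label{free}
For every prime $p$ we have $N'_p\cong\Lambda_p^k\oplus N''_p$ for some module $N''_p$. Also $N'\otimes\Q\cong(\Q G)^k\oplus N''$, and the irreducible characters which do not occur in $N''$ are exactly those of degree $1$ or $4$.
\end{lemma}

\begin{proof}
By \eqref{seq}, Schanuel's lemma and the Krull--Schmidt theorem, the first assertion follows if $J_p$ is cyclic. So we must show that $\dim\mathrm{Hom}_G(J,T)\le\dim T$ for every simple $\overline\F_pG$-module $T$. There is an exact sequence
\[
0\to T^G\to T^x\oplus T^y\to\mathrm{Hom}_G(J,T)\to H^1(G,T)\to H^1(\la x\ra,T)\oplus H^1(\la y\ra,T).
\]
Suppose that one factor $I^*$ acts trivially on $T$. As $I^*$ is perfect, the dimension in question is the same as for the quotient $A_5$. This quotient is generated by $x$ and $y$, so its module $J$ is cyclic, and the inequality holds.

Otherwise $H^1(G,T)\subset H^1(I^*\times I^*,T)=0$ by the K\"unneth formula. Scott's inequality \cite{Sc} says that, for generators with product $1$ of a nontrivial irreducible group, the codimensions of the fixed spaces add up to at least $2\dim T$. Applied to our four generators, it gives $\dim T^x+\dim T^y\le\dim T$, as required.

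By \eqref{seq} the trivial character does not occur in $N''$, and any other $\chi$ has multiplicity $(\chi(1)-3\chi(x)-4\chi(y))/6$. Up to Galois conjugacy, the irreducible characters of $I^*$ take the following values at $1,u,v$:
\[
(1,1,1),\ (3,-1,0),\ (4,0,1),\ (5,1,-1);\qquad (2,0,-1),\ (4,0,1),\ (6,0,0).
\]
The last three are the faithful ones. Multiplying, we find that the multiplicity vanishes exactly when $\chi(1)=4$.
\end{proof}

Call the seven characters of degree 1 or 4 \emph{exceptional}. They are $1$, the two characters of degree 4 which factor through a quotient $A_5$, and four products of characters of degree 2. Put $F=\Q(\sqrt5)$, with ring of integers $\mathcal O$. The corresponding part of $\Q G$ is $\Q\times M_4(\Q)^2\times M_4(F)^2$. Taking determinants in these factors gives a map $\det$ from $\Q G$ to $C=\Q^3\times F^2$.

\begin{lemma}\label{idele}
Every finite idele of $C$ has the form $c\cdot(\det\gamma_p)_p$, where $c\in C^\times$ and each $\gamma_p\in\Gamma_p$ is a unit of $\Lambda_p$.
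\end{lemma}

\begin{proof}
Since $\Q$ and $F$ have class number one, we may assume that the idele is a unit at every prime. The unit $(1+\sqrt5)/2$ generates $(\mathcal O/\sqrt5)^\times$. So we may also assume that, at $5$, the two $F$-components are congruent modulo $\sqrt5$.

For $p\ne5$ the exceptional characters remain irreducible and distinct modulo each prime above $p$. By Burnside's theorem and Nakayama's lemma, the image $\Lambda'$ of $\Lambda_p$ in the exceptional factors is a product of full matrix rings over local rings of integers.

For $p=5$, the idempotents $(1\pm z)/2$ split $\Lambda_5$ into two parts. Consider first the part where $z=-1$. The group $I^*$ spans the icosian ring, whose completion is $M_2(\mathcal O_5)$. So the image of this part in the two $F$-factors is $\Lambda'=M_4(\mathcal O_5\otimes_{\Z_5}\mathcal O_5)$, and $\mathcal O_5\otimes\mathcal O_5$ is the ring of pairs congruent modulo $\sqrt5$.

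In all these matrix rings the involution is $A\mapsto B^{-1}A^TB$, with $B$ symmetric and invertible. So $\Lambda'$ has a self-adjoint unit $A$ with the required determinants, of the form $B^{-1}\mathrm{diag}(*,1,\dots,1)$ in each factor. Let $\Lambda''$ be the product of $\Lambda'$ and those simple quotients of $\Lambda_p$ which do not factor through $\Lambda'$. Then $\Lambda_p\to\Lambda''$ is onto, with kernel in the radical. Moreover $\Gamma_p$ maps onto the self-adjoint elements of $\Lambda''$. This is clear for odd $p$, and follows from Lemma \ref{forms} and Nakayama's lemma for $p=2$. Any lift of $(A,1)$ to $\Gamma_p$ is a unit with the required determinants.

It remains to treat the part $\Z_5[A_5\times A_5]$ of $\Lambda_5$. Let $e_j$ be the idempotent of a nontrivial character of a Klein four-group in the $j$-th factor. The self-adjoint unit $c_0(1+(c_1-1)e_1)(1+(c_2-1)e_2)$ has determinants $(c_0,c_0^4c_1,c_0^4c_2)$, which can be any triple of units.
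\end{proof}

\subsection*{Equivariant mapping classes}

For $\xi,\eta\in H$ put $\lambda(\xi,\eta)=\sum_{h\in G}(\xi\cdot h\eta)h$. This is a unimodular skew-hermitian form over $\Lambda$. If $\xi=\nu+\nu'$ with $\nu\in N$ and $\nu'\in N'$, put $\mu(\xi)=\lambda(\nu,\nu')$. Then
\[
\lambda(\xi,\xi)=\mu(\xi)-\overline{\mu(\xi)},\qquad \mu(r\xi)=r\mu(\xi)\bar r,\qquad \mu(\xi+\eta)\equiv\mu(\xi)+\mu(\eta)+\lambda(\xi,\eta)\pmod\Gamma .
\]
Call $\xi$ \emph{null} if $\mu(\xi)\in\Gamma$. A \emph{hyperbolic pair} is a pair of null vectors $a,b$ with $\lambda(a,b)=1$. We use the same terms over $\Z_p$.

Vectors in $N$ or $N'$ are null. So is the class of any simple closed curve $c\subset S$ which is disjoint from its translates. Indeed $\lambda(c,c)=0$, and the coefficient of $z$ in $\mu(c)$ is $\pm\mathrm{lk}(c,zc)$. This linking number is even, because a generic homotopy shrinking $c$ in $S^3$ makes $c$ cross $zc$ at pairs of points. In particular the $(a_i,b_i)$ are mutually orthogonal hyperbolic pairs.

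Let $(a,b)$ be one of them. For $\eta\in\la a,b\ra^\perp$ and $\gamma\in-\overline{\mu(\eta)}+\Gamma$, the \emph{Eichler transformation}
\[
b\mapsto b,\qquad a\mapsto a+\eta+\gamma b,\qquad \xi\mapsto\xi+\lambda(\xi,\eta)b\quad(\xi\in\la a,b\ra^\perp)
\]
preserves $\lambda$, and preserves $\mu$ modulo $\Gamma$. These maps form a group $R(b)$. It consists of the isometries which fix $b$, act trivially on $b^\perp/\Lambda b$, and send $a$ to a null vector. It acts transitively on the null vectors $a'$ with $\lambda(a',b)=1$. Define $R(a)$ symmetrically.

Let $E$ be the group of automorphisms of $H$ induced by orientation-preserving diffeomorphisms of $S$ which commute with $G$. Constructions similar to the following one are used in \cite{Lo}.

\begin{lemma}\label{real}
The groups $R(a_i)$ and $R(b_i)$ are contained in $E$.
\end{lemma}

\begin{proof}
Compress $S$ along the orbit of $b=b_i$. We get a connected surface $S'$ with $H_1(S')=b^\perp/\Lambda b$, containing two free orbits of disks, the feet of the tubes. Represent $\eta$ by a loop based in a foot, which otherwise misses the feet and the branch points. Push the image of this foot once around the image of the loop in $S'/G$. The isotopy lifts to $S'$ and returns every foot to itself. So its final map extends to an equivariant diffeomorphism of $S$. This fixes $b$, acts trivially on $H_1(S')$, and sends $a$ to a curve disjoint from its translates, of class $a\pm\eta$ modulo $\Lambda b$. So it induces an element of $R(b)$, and every $\eta$ occurs.

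For $\eta=0$ we use Dehn twists along invariant families of curves. The orbit of $b$ gives $\gamma=\pm1$. A curve in $S'/G$ enclosing the two feet and an arc between them has lifts in the orbit of $(1-h)b$, and gives $\gamma=\pm(2-h-h^{-1})$. A curve enclosing one foot and an arc to a cone point of order 2 has lifts in the orbit of $(1+t)b$, and gives $\gamma=\pm(1+t)$. By varying the arcs we obtain every $h\in G$ and every conjugate $t$ of $x$. These values span $\Gamma$.
\end{proof}

Let $\mathbf U$ be the $\Q$-group of isometries of $\lambda$. By Lemma \ref{forms} all irreducible representations of $G$ are real, so $\mathbf U(\R)$ is a product of groups $Sp_{2n}(\R)$. Each $\Q$-simple factor of $\mathbf U$ has rank at least $k\ge2$. By (A) and (B), $E$ is a congruence subgroup. By (C), its closure $\widehat E$ in the finite adelic points of $\mathbf U$ is open, and
\begin{equation}\label{cong}
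E=\widehat E\cap\mathbf U(\Q).
\end{equation}
Put $E_p=\widehat E\cap\mathbf U(\Q_p)$. By Lemma \ref{real} and the Chinese remainder theorem, $E_p$ contains the $p$-adic versions of $R(a_i)$ and $R(b_i)$.

Call an element $\phi$ of $\mathbf U(\Q)$ or $\mathbf U(\Q_p)$ \emph{adapted} if, after extension of scalars, $\phi(a_i)\in N'$ and $\phi(b_i)\in N$ for all $i$.

\begin{lemma}\label{local}
Every $E_p$ contains an adapted element.
\end{lemma}

\begin{proof}
The form $\lambda$ identifies $N_p$ with the dual of $N'_p$. So Lemma \ref{free} gives $k$ orthogonal hyperbolic pairs $(a_i',b_i')$ in $N'_p\times N_p$. We will move $(a',b')=(a_1',b_1')$ into $\Lambda_pa\times\Lambda_pb$, where $(a,b)=(a_1,b_1)$, using only $R(a)$ and $R(b)$. The remaining pairs then lie in $\la a,b\ra^\perp$, and the argument can be repeated there.

Write $a'=\alpha a+\beta b+\xi$ with $\xi\in\la a,b\ra^\perp$. Since $\lambda(a',b')=1$, the right ideals $\alpha\Lambda_p$, $\beta\Lambda_p$ and $\lambda(\xi,\la a,b\ra^\perp)$ have sum $\Lambda_p$. By Bass's lemma for semilocal rings \cite{Ba}, some $\beta+\alpha r+\lambda(\xi,\eta)$ is a unit. An element of $R(b)$ with parameter $\eta$ keeps $\alpha$ and replaces $\beta$ by $\beta+\alpha\gamma+\lambda(\xi,\eta)$. So we may assume that $\alpha\Lambda_p+\beta\Lambda_p=\Lambda_p$.

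The group $R(a)$ allows us to replace $\alpha$ by $\alpha+\beta\gamma$ for any $\gamma\in\Gamma_p$. Suppose that $\alpha$ is singular in some simple factor of $\Lambda_p/\mathrm{rad}\,\Lambda_p$. A vector space is not the union of two proper subspaces. So there is a column $w$ such that $\beta B^{-1}w$ is not in the column space of $\alpha$, and $w^T$ is not in its row space. Adding $\beta B^{-1}ww^T$ raises the rank of $\alpha$, and Lemma \ref{forms} shows that this move is available. So we can make $\alpha$ a unit.

Now $\alpha^{-1}a'$ is null and $\lambda(\alpha^{-1}a',b)=1$. An element of $R(b)$ therefore takes $a'$ to $\alpha a$. After this $\lambda(a,\bar\alpha b')=1$, and an element of $R(a)$ takes $\bar\alpha b'$ to $b$.
\end{proof}

\begin{lemma}\label{global}
The group $E$ contains an adapted element.
\end{lemma}

\begin{proof}
Let $\mathbf L\subset\mathbf U$ be the stabilizer of both $N$ and $N'$, which is the group of $G$-automorphisms of $N'\otimes\Q$. Let $\mathbf L^1\subset \mathbf L$ be the kernel of the reduced norm. Let $\mathbf U_0\subset\mathbf U$ be the subgroup fixing all $a_i$ and $b_i$. The real points of $\mathbf L^1$ and $\mathbf U_0$ are products of groups $SL_n(\R)$ and $Sp_{2n}(\R)$, so (C) applies to both.

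By Lemma \ref{free} and Witt's theorem there is an adapted $\phi_0\in\mathbf U(\Q)$. Choose adapted $\phi_p\in E_p$, with $\phi_p=\phi_0$ for almost all $p$. An adapted element determines a splitting of $N'$ into a based free module of rank $k$ and a complement. Over $\Q_p$ any two such splittings differ by an element of $\mathbf L$. Hence
\[
\phi_p=l_p\,\phi_0\,s_p
\]
for adeles $(l_p)$ of $\mathbf L$ and $(s_p)$ of $\mathbf U_0$. We now arrange that $l_p\in\mathbf L^1$.

For a unit $\alpha$, let $\delta(\alpha)$ send $a_1\mapsto\alpha a_1$ and $b_1\mapsto\bar\alpha^{-1}b_1$, and fix $\la a_1,b_1\ra^\perp$. If $\gamma_p\in\Gamma_p$ is a unit, then also $\gamma_p^{-1}\in\Gamma_p$. The usual expression of $\mathrm{diag}(\gamma_p,\gamma_p^{-1})$ by elementary matrices then shows that $\delta(\gamma_p)\in E_p$. So we may replace $\phi_p$ by $\phi_p\delta(\gamma_p)$, and $\phi_0$ by $\phi_0\delta(\alpha)$ for any $\alpha\in(\Q G)^\times$. This multiplies the exceptional components of the reduced norm of $l_p$ by $\det\gamma_p/\det\alpha$. By Lemma \ref{idele} we can make them all equal to $1$.

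Every other character occurs in the complement $N''$ determined by $\phi_0$. The automorphisms of this complement lie in $\mathbf L\cap\phi_0\mathbf U_0\phi_0^{-1}$, and the reduced norm is surjective on finite adeles. So, by changing $l_p$ and $s_p$ together, we can make the remaining components $1$ as well.

Since $(\phi_p)\in\widehat E$ and $\widehat E$ is open, (C) provides $l\in\mathbf L^1(\Q)$ and $s\in\mathbf U_0(\Q)$ with $l\phi_0s\in\widehat E$. This element is adapted, and it lies in $E$ by \eqref{cong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1201}]
Move the one-holed tori by a diffeomorphism given by Lemma \ref{global}, so that $a_i\in N'$ and $b_i\in N$. Write $H_0=H_1(\Sigma)$ for the orthogonal complement of all $a_i,b_i$. Since $N$ and $N'$ are isotropic,
\[
N=N_0\oplus\la b_1,\dots,b_k\ra,\qquad N'=N'_0\oplus\la a_1,\dots,a_k\ra,\qquad H_0=N_0\oplus N_0',
\]
where $N_0=N\cap H_0$ and $N'_0=N'\cap H_0$.

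Attach 2-handles to $V$ along all translates of the $a_i$, and to $W$ along all translates of the $b_i$. We obtain $G$-manifolds $V^+$ and $W^+$, each with boundary $\Sigma$, and
\[
H_1(V^+)=H_0/N_0,\qquad H_1(W^+)=H_0/N_0' .
\]
Thus $H_1(\Sigma)\to H_1(V^+)\oplus H_1(W^+)$ is an isomorphism. By the Mayer--Vietoris sequence, $M=V^+\cup_\Sigma W^+$ is a homology sphere.
\end{proof}

\section{Two explicit examples}

\noindent\textbf{Example 5.1.} By \cite{WWZZ2}, $S^3$ has a Heegaard surface of genus 1681 which is invariant under a group of order 7200. By Section 3 this group is $I^*\circ I^*$. Divide by one factor $I^*$, which acts freely. The quotient is the Poincar\'e homology sphere, with an action of $A_5$ and an invariant Heegaard surface of genus $1+1680/120=15$. This realizes the entry $15$ in Theorem \ref{main}.

\medskip
\noindent\textbf{Example 5.2.} \emph{For every prime $p\ge5$ and $g=2p^3+1$, a group of order $12(g-1)$ acts on a pair $(M_p,\Sigma_g)$, where $M_p$ is a mod $\ell$ homology sphere for all primes $\ell<p$.}

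Consider the space group generated by $\Z^3$, the cyclic permutations of the coordinates, the changes of two signs, and the half-turn
\[
(x,y,z)\mapsto(\tfrac12-y,\ \tfrac12-x,\ \tfrac12-z).
\]
It induces a group of order $24p^3$ on $\R^3/p\Z^3$. The orbit of the segment from $0$ to $(\frac12,\frac12,\frac12)$ is a graph with $2p^3$ vertices and $4p^3$ edges. It is connected, since $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$ generate $\Z_p^3$. So its regular neighborhood is bounded by an invariant surface of genus $2p^3+1$. (For such surfaces in the 3-torus, see \cite{WZ}.)

The integer translates of the lines $(t,0,\frac12)$, $(\frac12,t,0)$, $(0,\frac12,t)$ form an invariant link disjoint from the graph. Let $M_p$ be the result of $+1$ surgery on all its components, with respect to the flat framing. The action extends over $M_p$.

The exterior of the three lines in $\R^3/\Z^3$ is the exterior of the Borromean rings. So $M_p$ is the $\Z_p^3$-cover of the manifold obtained by $\pm p$ surgery on these rings, whose group is
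\[
\pi=\la a,b,c\mid a^p=[b,c^{-1}]^{\pm1},\ b^p=[c,a^{-1}]^{\pm1},\ c^p=[a,b^{-1}]^{\pm1}\ra .
\]
Therefore $H^1(M_p;\overline\F_\ell)$ is the sum of the groups $H^1(\pi;\psi)$, where $\psi=(t_1,t_2,t_3)$ runs over the triples of $p$-th roots of unity in $\overline\F_\ell$. Let a cocycle take the values $A,B,C$ on $a,b,c$. The first relation reads
\[
(1+t_1+\dots+t_1^{p-1})A=\pm t_3^{-1}\big((1-t_3)B-(1-t_2)C\big),
\]
and the other two are obtained by cyclic permutation.

If $\psi$ is trivial, then $A=B=C=0$. If at most one $t_i$ equals $1$, then $(A,B,C)$ is proportional to $(1-t_1,1-t_2,1-t_3)$, so the cocycle is a coboundary. Finally let $\psi=(1,1,t)$ with $t\ne1$. Then $A=B=0$, and again we have a coboundary, unless $p^2=\pm(2-t-t^{-1})$. This equation would put $t$ in $\F_{\ell^2}$, so that $p$ divides $\ell^2-1$. That is impossible for $\ell<p$. Hence $H^1(M_p;\F_\ell)=0$.

Thus, for any finite set of primes $\ell$, the order $12(g-1)$ is reached for infinitely many $g$ in manifolds with the mod $\ell$ homology of $S^3$.

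\end{document}
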